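\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbf U}
\newcommand{\f}{\mathbf f}
\newcommand{\B}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\La}{\Lambda}
\newcommand{\oL}{{}^{\omega}\Lambda}
\newcommand{\hA}{\widehat{\mathbf A}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\up}{\mathrm{up}}

\begin{document}

\title{Canonical bases of tensor products in arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

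\begin{abstract}
Let $\U$ be a quantum group of symmetrizable Kac--Moody type. We consider completed tensor products of simple integrable highest and lowest weight modules, taken in any order, where each factor carries its canonical or its dual canonical basis. We determine exactly which of these products have a canonical basis. Every order admits one if the bases of the factors are chosen suitably. If all factors carry their canonical bases and $\U$ is of infinite type, then the lowest weight factors must come first. So in symmetric type the positivity theorem of Fang and He covers every such product that has a canonical basis. The obstruction is a pole of the quasi-$\mathcal R$-matrix at an imaginary root. It also shows that Lusztig's canonical topological basis, and the global basis of the bosonic extension introduced by Kashiwara, Kim, Oh and Park, do not exist in any infinite type. The latter had been asserted to exist in all types.
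\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Canonical bases}

The canonical basis of a tensor product of modules over a quantum group $\U$ is built in two steps. The quasi-$\mathcal R$-matrix $\Theta$ gives an involution $\Psi$ on the tensor product. Each pure tensor of basis elements is then corrected by lower terms to a $\Psi$-invariant vector. The second step works as soon as the matrix of $\Psi$ has entries in $\Z[v,v^{-1}]$.

In finite type a simple integrable lowest weight module $\oL_\lambda$ is also a highest weight module, and the construction applies to any tensor product. In infinite type the two kinds of modules are different. The theory has been developed for products of the form
\begin{equation}\tag{$*$}\label{standard}
\oL_{\lambda_1}\otimes\cdots\otimes\oL_{\lambda_r}\otimes
\La_{\lambda_{r+1}}\otimes\cdots\otimes\La_{\lambda_n}.
\end{equation}
We ask which other orders admit a canonical basis, and whether that basis is positive.

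\subsection{Previous works}

Lusztig \cite[Chapters 24 and 27]{L93} constructed the canonical basis of $\oL_\lambda\otimes\La_\mu$ in all types, and of arbitrary tensor products in finite type. Bao and Wang \cite{BW} treated all products \eqref{standard}. In symmetric type, Fang and He \cite{FH25} proved by their thickening realization that the transition matrix from pure tensors to this basis is positive. In \cite{FH26a,FH26b} they went on to prove Lusztig's positivity conjecture for the modified quantum group.

Bao and Wang pointed out in \cite[Remark 2.8]{BW} that $\Theta$ does not act on $\La_\lambda\otimes\oL_\mu$, because it produces infinite sums. A completion removes this difficulty. Two related constructions in the literature have this opposite order built in. One is Lusztig's canonical topological basis of a completion of $\f\otimes\f$, defined in finite type in \cite[Chapter 30]{L93} and shown to be positive in the simply laced case in \cite{L26}. The other is the global basis of the bosonic extension. This algebra goes back to Hernandez and Leclerc \cite{HL}. Kashiwara, Kim, Oh and Park \cite{KKOP} state that it has a global basis for every symmetrizable Cartan matrix.

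It is known that $\Theta$ itself can have denominators in infinite type. The closest earlier work is that of Berenstein and Greenstein \cite{BG}, who computed examples and introduced scalar multipliers to clear such denominators. In affine type, denominators are also visible in the imaginary factor of the product formula for the universal $\mathcal R$-matrix \cite{KT}. Denominators in $\Theta$ do not settle our question, since they cancel when $\Theta$ acts on \eqref{standard}.

\subsection{Main result}

We assume that the Cartan datum is connected and that all modules have dimension greater than one. The general case reduces to this one (Remark \ref{rem:disconnected}).

We write $\La_\lambda$ and $\oL_\lambda$ for the simple modules with their canonical bases. We write $\La_\lambda^\vee$ and $\oL_\lambda^\vee$ for the same modules with their dual canonical bases. We say that
\[
\oL_\lambda,\ \La_\lambda^\vee\ \text{ are of \emph{left type}},
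\qquad
\La_\lambda,\ \oL_\lambda^\vee\ \text{ are of \emph{right type}}.
\]

\begin{theorem}[\textbf{Theorem \ref{thm:classification}}]
Let $M_1,\dots,M_n$ be modules of these four kinds. The completed tensor product of $M_1,\dots,M_n$ has a canonical basis if and only if $\U$ is of finite type, or every factor of left type precedes every factor of right type.
\end{theorem}

No regularity is assumed on the weights. When the condition fails, there is no unitriangular $\Psi$-invariant basis even with coefficients in $\Q[v,v^{-1}]$. The theorem has one consequence in each direction.

\begin{corollary}[\textbf{Corollary \ref{cor:exists}}]
Equip the highest weight factors with their canonical bases and the lowest weight factors with their dual canonical bases. Then the completed tensor product has a canonical basis, whatever the order of the factors.
\end{corollary}

\begin{corollary}[\textbf{Corollary \ref{cor:positive}}]
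Let the Cartan datum be symmetric, and equip every factor with its canonical basis. If the completed tensor product has a canonical basis, then it is a product of the form \eqref{standard} with the same basis. In particular its transition matrix is positive.
\end{corollary}

The same obstruction applies to the two constructions mentioned above.

\begin{theorem}[\textbf{Proposition \ref{prop:topological}, Theorem \ref{thm:bosonic}}]
Suppose that $\U$ is not of finite type.
\begin{enumerate}
\item The completion of $\f\otimes\f$ has no canonical topological basis.
\item The lattice of the bosonic extension spanned by ordered products of upper global basis elements is not a subalgebra, and it is not stable under the bar involution. Hence it has no global basis.
\end{enumerate}
\end{theorem}

Part (2) contradicts, in every infinite type, the assertions on the integral form and on the existence of the global basis in the version of \cite{KKOP} cited below. A rank two case can be checked by hand (\S\ref{ex:bosonic}). Our argument raises no objection in finite type.

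These results are narrower than the positivity theorems of \cite{FH25,FH26a,FH26b}. They show where those theorems must stop, and they do not strengthen them. We have not found a positive basis for the remaining orders. The bases of Corollary \ref{cor:exists} are not positive in general (\S\ref{ex:hybrid}).

\subsection{Motivation and strategy: two expansions}

A coefficient of $\Theta$ in degree $\nu$ is a rational function of $v$. Almost orthonormality of the canonical basis bounds its growth at $v=\infty$. A symmetry of Lusztig's bilinear form turns this into a bound at $v=0$. If the coefficient is a Laurent polynomial, then its exponents lie between $-\nu\cdot\nu/2$ and a linear function of $\nu$.

In indefinite type this interval is empty for large imaginary roots. In affine type it is not empty, but we can choose extremal weight vectors on which $\Theta$ first acts in degree $\delta$. The relation $\Theta\overline\Theta=1$ then makes the coefficient antisymmetric under $v\mapsto v^{-1}$, while its exponents are nonnegative. In both cases a Laurent coefficient has to vanish. This contradicts the first order expansion of $\Theta$ at $v=1$, which is given by the classical $r$-matrix.

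\subsection{Structure of the paper}

\begin{itemize}
\item \S\ref{sec:prelim} fixes notation and defines the completed tensor products.
\item \S\ref{sec:poles} proves that $\Theta$ has a pole on $\La_\lambda\otimes\oL_\mu$ in every infinite type.
\item \S\ref{sec:tensor} proves the classification and its two corollaries.
\item \S\ref{sec:bosonic} treats the topological basis and the bosonic extension.
\end{itemize}

\section{Preliminary}\label{sec:prelim}

\subsection{The algebra $\f$}

We use the conventions of \cite{L93}. Fix a connected Cartan datum $(I,\cdot)$, not necessarily symmetric, and a root datum $(Y,X,\dots)$ which is $X$-regular and $Y$-regular. Put $d_i=i\cdot i/2$, $v_i=v^{d_i}$ and $\A=\Z[v,v^{-1}]$. We call an element of $\Q(v)$ \emph{Laurent} if it lies in $\Q[v,v^{-1}]$. For $\nu=\sum_i\nu_ii\in\N[I]$ and $\mu\in X$, put
\begin{gather*}
\tr\nu=\sum_i\nu_i,\qquad d(\nu)=\sum_i\nu_id_i,\qquad n(\nu)=\frac{\nu\cdot\nu}{2},\\
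\kappa_\nu=\prod_i(1-v_i^{-2})^{\nu_i},\qquad
\mu\cdot\nu=\sum_i\nu_id_i\langle i,\mu\rangle .
\end{gather*}

Let $\f$ be Lusztig's algebra, with generators $\theta_i$, comultiplication $r$ and integral form ${}_\A\f$. Let $\sigma$ be the antiautomorphism fixing each $\theta_i$. The bilinear form of \cite[\S1.2]{L93} is given on monomials of degree $\nu$ by
\begin{equation}\label{eq:form}
(\theta_{i_1}\cdots\theta_{i_k},\theta_{j_1}\cdots\theta_{j_k})
=\kappa_\nu^{-1}\sum_w v^{e(w)},
\qquad
e(w)=\sum_{a<c,\ w(a)>w(c)} i_a\cdot i_c .
\end{equation}
Here $w$ runs over the permutations with $j_{w(a)}=i_a$ for all $a$. The form is symmetric, nondegenerate and $\sigma$-invariant. We shall use the identity
\begin{equation}\label{eq:total}
\sum_{a<c}i_a\cdot i_c=n(\nu)-d(\nu).
\end{equation}

The canonical basis $\B=\bigsqcup_\nu\B_\nu$ is an $\A$-basis of ${}_\A\f$. Its elements are bar-invariant, it is permuted by $\sigma$, and $(b,b')\in\delta_{b,b'}+v^{-1}\Z[[v^{-1}]]$ for $b,b'\in\B$; see \cite[Chapters 14 and 19]{L93}. Let $\{b^*\}$ be the dual basis, and write $b^*=\sum_{b'}g_{b,b'}b'$. The matrix $(g_{b,b'})$ is the inverse of the Gram matrix of $\B_\nu$. Hence
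\begin{equation}\label{eq:g}
g_{b,b'}=(b^*,b'^*)\in\delta_{b,b'}+v^{-1}\Z[[v^{-1}]].
\end{equation}

\subsection{The quasi-$\mathcal R$-matrix}

The comultiplication of $\U$ satisfies
\[
\Delta(E_i)=E_i\otimes1+\tilde K_i\otimes E_i,\qquad
\Delta(F_i)=1\otimes F_i+F_i\otimes\tilde K_{-i},
\]
where $\tilde K_{\pm i}=K_{\pm d_ii}$. Put $\overline\Delta(u)=\overline{\Delta(\overline u)}$. The quasi-$\mathcal R$-matrix is $\Theta=\sum_\nu\Theta_\nu$, where
\[
\Theta_\nu=\sum_{b,b'\in\B_\nu}t_{b,b'}\,b^-\otimes b'^+,
\qquad t_{b,b'}=(-1)^{\tr\nu}v^{d(\nu)}g_{b,b'}.
\]
By \cite[Theorem 4.1.2, Corollary 4.1.3]{L93},
\begin{equation}\label{eq:theta}
\Delta(u)\Theta=\Theta\overline\Delta(u)\quad(u\in\U),
\qquad \Theta\overline\Theta=1 .
\end{equation}
In finite type all $t_{b,b'}$ lie in $\A$, by \cite[Corollary 24.1.6]{L93}.

\subsection{Integrable modules}

Throughout, a highest weight $\lambda$ is dominant and satisfies $\langle i,\lambda\rangle>0$ for some $i$. Let $\La_\lambda$ be the simple module of highest weight $\lambda$, with canonical basis $\B(\La_\lambda)$. For $\gamma\in W\lambda$, let $\eta_\gamma$ be the element of $\B(\La_\lambda)$ of weight $\gamma$. Then
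\begin{equation}\label{eq:extremal}
b^-\eta_\gamma\in\B(\La_\lambda)\cup\{0\}
\qquad(b\in\B,\ \gamma\in W\lambda).
\end{equation}
For $\gamma=\lambda$ this is \cite[Theorem 14.4.11]{L93}, and the nonzero vectors $b^-\eta_\lambda$ are distinct. In general it follows from \cite[Proposition 8.2.2]{K94}, since $b^-1_\gamma$ is a canonical basis element of the modified quantum group \cite[Proposition 25.2.6]{L93}.

There is a unique symmetric bilinear form on $\La_\lambda$ for which distinct weight spaces are orthogonal, $\langle\eta_\lambda,\eta_\lambda\rangle=1$, and
\begin{equation}\label{eq:adjoint}
\langle x^+m,m'\rangle=\langle m,\sigma(x)^-m'\rangle\qquad(x\in\f).
\end{equation}
It is nondegenerate and commutes with the bar involution. We denote by $\La_\lambda^\vee$ the module $\La_\lambda$ with the basis dual to $\B(\La_\lambda)$. This basis is again bar-invariant.

Twisting by the involution $\omega$, which exchanges $x^+$ and $x^-$, gives $\oL_\lambda$ and $\oL_\lambda^\vee$. We write $\xi_{-\gamma}\in\oL_\lambda$ for the vector corresponding to $\eta_\gamma$. The \emph{lattice} of any of these four modules is the $\A$-span of its basis. It is stable under all $K_y$, and under $x^\pm$ for $x\in{}_\A\f$.

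\subsection{Completed tensor products}

Let $M_1,\dots,M_n$ be modules of the four kinds above. For distinct tuples $\underline\gamma,\underline\gamma'\in X^n$ with the same sum, write $\underline\gamma'\prec\underline\gamma$ if
\[
\sum_{j\le k}(\gamma_j-\gamma'_j)\in\N[I]\qquad\text{for all }k.
\]
A \emph{pure tensor} is a tensor product $\bb$ of basis elements of the factors. We write $\bb'\prec\bb$ if the same relation holds between their tuples of weights. This partial order has finite intervals.

The \emph{completed tensor product} $\widehat M$ consists of the formal linear combinations of pure tensors whose tuples of weights lie in a finite union of sets $\{\underline\gamma';\ \underline\gamma'\preceq\underline\gamma\}$. It is a $\U$-module. Let $\Theta^{[k]}$ be $\Theta$ acting on $(M_1\otimes\cdots\otimes M_k)\otimes M_{k+1}$, and put
\[
\Psi(m)=\Theta^{[n-1]}\cdots\Theta^{[2]}\Theta^{[1]}(\overline m),
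\]
where the bar is taken factor by factor. Each coefficient of $\Psi(m)$ is a finite sum. By \eqref{eq:theta} and induction on $n$, the map $\Psi$ is an antilinear involution with $\Psi(um)=\overline u\,\Psi(m)$. Its matrix on pure tensors is unitriangular.

A \emph{canonical basis} of $\widehat M$ is a family $\bb^\diamondsuit$, indexed by the pure tensors, such that
\[
\Psi(\bb^\diamondsuit)=\bb^\diamondsuit,\qquad
\bb^\diamondsuit=\bb+\sum_{\bb'\prec\bb}p_{\bb',\bb}\,\bb',\qquad
p_{\bb',\bb}\in v^{-1}\Z[v^{-1}].
\]
By \cite[Lemma 24.2.1]{L93}, it exists and is unique when the matrix of $\Psi$ has entries in $\A$. For the products \eqref{standard} all these sums are finite, and this is the basis of \cite{BW}.

\section{Poles of the quasi-$\mathcal R$-matrix}\label{sec:poles}

\subsection{The two expansions}

The symmetry used in the next proof is due to Lusztig \cite[\S1.2]{L93}. We include the short computation.

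\begin{lemma}\label{lem:symmetry}
Let $b,b'\in\B_\nu$, and write $n=n(\nu)$ and $d=d(\nu)$.
\begin{enumerate}
\item We have $t_{\sigma b,\sigma b'}=t_{b,b'}$ and $\overline{t_{b,b'}}=(-1)^{\tr\nu}v^{n-d}\,t_{\sigma b,b'}$.
\item Let $c$ be a $\Z$-linear combination of the $t_{b,b'}$ with $b,b'\in\B_\nu$. If $c$ is Laurent, then all its exponents lie in the interval $[-n,d]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the second monomial in \eqref{eq:form} replaces each set of inversions by its complement. By \eqref{eq:total}, it replaces $e(w)$ by $n-d-e(w)$. Also $\overline{\kappa_\nu}=(-1)^{\tr\nu}v^{2d}\kappa_\nu$. Therefore
\begin{equation}\label{eq:barform}
\overline{(\overline x,\overline y)}
=(-1)^{\tr\nu}v^{-n-d}\,(x,\sigma y)\qquad(x,y\in\f_\nu).
\end{equation}
Let $G$ be the Gram matrix of $\B_\nu$, and let $P$ be the permutation matrix of $\sigma$. These matrices commute, which gives the first identity. Equation \eqref{eq:barform} says that $\overline G=(-1)^{\tr\nu}v^{-n-d}GP$. Inverting it gives the second identity.

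By \eqref{eq:g} we have $c\in v^d\Z[[v^{-1}]]$. By (1) and \eqref{eq:g} we have $\overline c\in v^n\Z[[v^{-1}]]$. This proves (2).
\end{proof}

\subsection{The first order term}

In the rest of this section, $\Theta$ acts on the completion of $\La_\lambda\otimes\oL_\mu$. Call an operator on this space \emph{lowering} if it is a formal sum $A=\sum_{\nu\neq0}A_\nu$ over $\nu\in\N[I]$, where $A_\nu$ changes the weights of the two factors by $-\nu$ and $\nu$.

Let $\g$ be the Kac--Moody algebra of $(I,\cdot)$, with generators $e_i,f_i,h_i$. The lattice of $\La_\lambda$ specializes at $v=1$ to the simple integrable $\g$-module of highest weight $\lambda$; see \cite[\S33.1]{L93} and \cite[Corollary 10.4]{Kac}. The next lemma holds both over $\Q(v)$ and for these specialized modules.

\begin{lemma}\label{lem:rigid}
A lowering operator which commutes with every $\Delta(E_i)$ is zero.
\end{lemma}

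\begin{proof}
Suppose that $A\neq0$, and choose $\nu$ with $A_\nu\neq0$ and $\tr\nu$ minimal. The part of $[\Delta(E_i),A]$ which changes the second weight by $\nu$ is
\[
[E_i\otimes1,A_\nu]+[\tilde K_i\otimes E_i,A_{\nu-i}].
\]
The second term vanishes by minimality. So $A_\nu$ commutes with every $E_i\otimes1$.

We show that $A_\nu(m\otimes m')=0$ by descending induction on the weight of $m$. By the induction hypothesis, this vector is killed by every $E_i\otimes1$. Since $\La_\lambda$ is simple, it lies in $\eta_\lambda\otimes\oL_\mu$. Its first weight is smaller than $\lambda$, so it is zero. This contradicts $A_\nu\neq0$.
\end{proof}

\begin{remark}
The lemma shows that there is no freedom in the choice of $\Psi$ on $\La_\lambda\otimes\oL_\mu$. Let $\Psi'$ be another antilinear map given by a unitriangular matrix, with $\Psi'(um)=\overline u\,\Psi'(m)$. Then $\Psi\Psi'-1$ is lowering and $\U$-linear, so $\Psi'=\Psi$.
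\end{remark}

Normalize the invariant form of $\g$ by $(e_i,f_i)=d_i^{-1}$. For a positive root $\nu$, let $\{y_a\}$ and $\{x_a\}$ be dual bases of $\g_{-\nu}$ and $\g_\nu$. Put $\Omega_\nu=\sum_ay_a\otimes x_a$ and $\Omega=\sum_\nu\Omega_\nu$. The following proof recovers, on our module, Drinfeld's description of the first order term of the $\mathcal R$-matrix.

\begin{lemma}\label{lem:nonzero}
Assume that all matrix entries of $\Theta$ on $\La_\lambda\otimes\oL_\mu$ are Laurent. Let $\nu$ be a positive root, and let $\gamma\in W\lambda$ and $\gamma'\in W\mu$. Suppose that $\gamma\cdot\nu\neq0$ and $\gamma'\cdot\nu\neq0$, that $\gamma+\nu$ is not a weight of $\La_\lambda$, and that $\gamma'+\nu$ is not a weight of $\La_\mu$. Then
\[
\Theta_\nu(\eta_\gamma\otimes\xi_{-\gamma'})\neq0 .
\]
\end{lemma}

\begin{proof}
At $v=1$ we have $\Delta=\overline\Delta$. By \eqref{eq:theta} and Lemma \ref{lem:rigid}, the operator $\Theta$ specializes to the identity. So $\Theta=1+(v-v^{-1})\Theta'$, where $\Theta'$ is lowering and regular at $v=1$.

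Substitute this into \eqref{eq:theta} with $u=E_i$, divide by $v-v^{-1}$, and set $v=1$. Since $\Delta(E_i)-\overline\Delta(E_i)=(\tilde K_i-\tilde K_{-i})\otimes E_i$, we get
\[
[e_i\otimes1+1\otimes e_i,\ \Theta'|_{v=1}]=-d_ih_i\otimes e_i .
\]
By invariance of the form \cite[Lemma 2.4]{Kac},
\[
[e_i\otimes1+1\otimes e_i,\ \Omega]=d_ih_i\otimes e_i .
\]
Lemma \ref{lem:rigid} now gives $\Theta'|_{v=1}=-\Omega$.

It remains to see that $\sum_ay_a\eta_\gamma\otimes x_a\xi_{-\gamma'}\neq0$. Since $x_a\eta_\gamma=0$, we have
\[
x_ay_c\,\eta_\gamma=[x_a,y_c]\,\eta_\gamma=\delta_{a,c}\,(\gamma\cdot\nu)\,\eta_\gamma .
\]
So the vectors $y_a\eta_\gamma$ are linearly independent. The same argument applies to the vectors $x_a\xi_{-\gamma'}$, and the lemma follows.
\end{proof}

\subsection{Existence of a pole}

\begin{theorem}\label{thm:pole}
Suppose that $(I,\cdot)$ is not of finite type. Then for any $\lambda$ and $\mu$, some matrix entry of $\Theta$ on $\La_\lambda\otimes\oL_\mu$ is not Laurent.
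\end{theorem}

\begin{proof}
Suppose that all entries are Laurent. By \eqref{eq:extremal}, each coefficient of a vector $\Theta_\nu(\eta_\gamma\otimes\xi_{-\gamma'})$ is a $\Z$-linear combination of the $t_{b,b'}$ with $b,b'\in\B_\nu$. So Lemma \ref{lem:symmetry}(2) applies to these coefficients.

\smallskip
(a) \emph{Indefinite type.} By \cite[Theorem 5.6(c)]{Kac}, there is a positive imaginary root $\beta$ with support $I$ and $\beta\cdot\beta<0$. Its positive multiples are roots \cite[Proposition 5.5]{Kac}. Take $\nu=k\beta$ with $k$ so large that
\[
n(\nu)+d(\nu)=k^2n(\beta)+k\,d(\beta)<0 .
\]
Then the interval $[-n(\nu),d(\nu)]$ is empty, and so $\Theta_\nu(\eta_\lambda\otimes\xi_{-\mu})=0$. On the other hand, $\lambda\cdot\nu>0$ and $\mu\cdot\nu>0$ because $\nu$ has full support. This contradicts Lemma \ref{lem:nonzero}.

\smallskip
(b) \emph{Affine type.} Let $\delta$ be the smallest positive imaginary root. Let $S$ be the finite set of $\nu\in\N[I]\setminus\{0,\delta\}$ with $\delta-\nu\in\N[I]$. No element of $S$ is proportional to $\delta$.

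We use the translations $t_\alpha\in W$ of \cite[\S6.5]{Kac}. Choose $\alpha$ with $\alpha\cdot\nu\neq0$ for all $\nu\in S$. For an integer $N$ and $\nu\in\N[I]$ we have
\[
(t_{N\alpha}\lambda)\cdot\nu=\lambda\cdot\nu+N\ell\,(\alpha\cdot\nu),
\]
where $\ell>0$ is proportional to the level of $\lambda$. The same holds for $\mu$. Put $\gamma=t_{N\alpha}\lambda$ and $\gamma'=t_{-N\alpha}\mu$ with $N$ large. Then for each $\nu\in S$, either $\gamma\cdot\nu<0$ or $\gamma'\cdot\nu<0$.

If $\gamma-\nu$ is a weight of $\La_\lambda$, then its norm is at most that of $\gamma$ \cite[Proposition 11.4(a)]{Kac}. This means that $2\gamma\cdot\nu\ge\nu\cdot\nu\ge0$. The same applies to $\gamma'$. Put $m=\eta_\gamma\otimes\xi_{-\gamma'}$. We conclude that
\[
\Theta_\nu m=\overline\Theta_\nu m=0\qquad(\nu\in S).
\]
The part of degree $\delta$ in $\Theta\overline\Theta m=m$ therefore reads
\[
\Theta_\delta m+\overline\Theta_\delta m=0 .
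\]
All pure tensors, including $m$, are bar-invariant. So each coefficient $c$ of $\Theta_\delta m$ satisfies $\overline c=-c$. Since $n(\delta)=0$, Lemma \ref{lem:symmetry}(2) shows that $c$ has no negative exponents. It follows that $c=0$, and hence $\Theta_\delta m=0$.

Finally, $W$ fixes $\delta$. So $\gamma\cdot\delta=\lambda\cdot\delta>0$, and $\gamma+\delta$ is conjugate to $\lambda+\delta$, which is not a weight of $\La_\lambda$. The same holds for $\gamma'$. This contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\begin{corollary}\label{cor:g}
All $g_{b,b'}$ are Laurent if and only if $(I,\cdot)$ is of finite type.
\end{corollary}

\begin{proof}
If they are Laurent, then so are the entries of $\Theta$ on every $\La_\lambda\otimes\oL_\mu$, and Theorem \ref{thm:pole} applies. The converse is \cite[Corollary 24.1.6]{L93}.
\end{proof}

\subsection{Example}\label{ex:ranktwo}

Let $I=\{i,j\}$ with $d_i=d_j=1$ and $i\cdot j=-m<0$. Then $\B_{i+j}=\{\theta_i\theta_j,\theta_j\theta_i\}$. By \eqref{eq:form},
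\[
(g_{b,b'})=\frac{(1-v^{-2})^2}{1-v^{-2m}}
\begin{pmatrix}1&-v^{-m}\\-v^{-m}&1\end{pmatrix}.
\]
The coefficient of $F_iF_j\otimes E_jE_i$ in $\Theta$ is
\[
-\frac{(v-v^{-1})^2}{v^m-v^{-m}} .
\]
It is antisymmetric under the bar involution, and it is Laurent only for $m=1$.

\section{Canonical bases of tensor products}\label{sec:tensor}

\subsection{Left and right lattices}

Let $\f^\vee$ be the $\A$-span of $\{b^*;\ b\in\B\}$. It is stable under $\sigma$. Since ${}_\A\f$ is a subalgebra, we have $r(\f^\vee)\subset\f^\vee\otimes\f^\vee$.

\begin{lemma}\label{lem:lattice}
Let $x\in\f^\vee$.
\begin{enumerate}
\item The operator $x^+$ preserves the lattice of any module of right type.
\item The operator $x^-$ preserves the lattice of any tensor product of modules of left type.
\end{enumerate}
\end{lemma}

\begin{proof}
We first treat $x^+$ on $\La_\lambda$, by the argument of \cite[Proposition 2.4]{BW}. Let $\mu$ be dominant. Induction on the weight of the second factor shows that the lattice of $\La_\mu\otimes\La_\lambda$ is spanned by the vectors $y^-(m\otimes\eta_\lambda)$, where $y\in\B$ and $m\in\B(\La_\mu)$. These vectors are fixed by $\Psi$. Hence $\Psi$ preserves this lattice, and so does $\Theta$.

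For $m'\in\B(\La_\lambda)$ we have
\[
\Theta_\nu(\eta_\mu\otimes m')
=(-1)^{\tr\nu}v^{d(\nu)}\sum_{b\in\B_\nu}b^-\eta_\mu\otimes b^{*+}m' .
\]
When all $\langle i,\mu\rangle$ are large, the vectors $b^-\eta_\mu$ with $b\in\B_\nu$ are distinct basis elements. So every $b^{*+}m'$ lies in the lattice of $\La_\lambda$.

By \eqref{eq:adjoint}, it follows that $x^-$ preserves the lattice of $\La_\lambda^\vee$. Twisting by $\omega$, we see that $x^-$ preserves the lattice of $\oL_\lambda$ and that $x^+$ preserves that of $\oL_\lambda^\vee$. This proves (1), and it proves (2) for a single factor.

By \cite[\S\S1.2.11 and 3.1.5]{L93}, the element $\Delta(x^-)$ is obtained from $r(x)$ by exchanging the two factors and inserting powers of $v$ and elements $K_y$. Since $r(\f^\vee)\subset\f^\vee\otimes\f^\vee$, part (2) follows by induction on the number of factors.
\end{proof}

\subsection{The classification}

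\begin{theorem}\label{thm:classification}
Let $\widehat M$ be the completed tensor product of $M_1,\dots,M_n$. The following conditions are equivalent.
\begin{enumerate}
\item The module $\widehat M$ has a canonical basis.
\item For each pure tensor $\bb$, there is a $\Psi$-invariant vector $\bb+\sum_{\bb'\prec\bb}p_{\bb',\bb}\,\bb'$ with Laurent coefficients.
\item The Cartan datum is of finite type, or every factor of left type precedes every factor of right type.
\item The matrix of $\Psi$ has entries in $\A$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have already noted that (4) implies (1). Clearly (1) implies (2).

\smallskip
(3)$\Rightarrow$(4). In finite type, all $t_{b,b'}$ lie in $\A$. In the other case we show that each $\Theta^{[k]}$ has entries in $\A$. Up to a unit of $\A$, the element $\Theta_\nu$ equals
\[
\sum_{b\in\B_\nu}b^-\otimes b^{*+}=\sum_{b\in\B_\nu}b^{*-}\otimes b^+ .
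\]
If $M_{k+1}$ is of right type, use the first expression and Lemma \ref{lem:lattice}(1). If $M_{k+1}$ is of left type, then so are $M_1,\dots,M_k$. Use the second expression and Lemma \ref{lem:lattice}(2).

\smallskip
(2)$\Rightarrow$(3). The unitriangular matrix $p=(p_{\bb',\bb})$ has a Laurent inverse, because intervals are finite. So the matrix $p\,\overline p^{\,-1}$ of $\Psi$ is Laurent. Suppose that (3) fails. Then the type is infinite, and for some $k$ the factor $M_k$ is of right type and $M_{k+1}$ is of left type.

Consider the entries of $\Psi$ between pure tensors which agree outside the positions $k$ and $k+1$. The degree $\nu$ part of $\Theta^{[j]}$ lowers the total weight of the first $j$ factors by $\nu$. It never raises the total weight of an initial segment of factors. So only the identity term of $\Theta^{[j]}$ contributes for $j\neq k$. In $\Theta^{[k]}$, only the term $1\otimes\cdots\otimes1\otimes b^-$ of the iterated coproduct of $b^-$ contributes. These entries of $\Psi$ are therefore the entries of $\Theta$ on $M_k\otimes M_{k+1}$.

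Let $\lambda$ and $\mu$ be the dominant weights of these two factors. For $x\in\f$, let $[x]_\lambda$ be the matrix of $x^-$ on $\B(\La_\lambda)$. It is bar-invariant for $x\in\B$. The operator $b^-$ has matrix $[b]_\lambda$ on $\La_\lambda$. By \eqref{eq:adjoint}, its matrix on $\oL_\lambda^\vee$ is the transpose of $[\sigma b]_\lambda$. Likewise, $b'^+$ has matrix $[b']_\mu$ on $\oL_\mu$, and its matrix on $\La_\mu^\vee$ is the transpose of $[\sigma b']_\mu$.

Since $t_{\sigma b,\sigma b'}=t_{b,b'}$, in each of the four cases the entries of $\Theta_\nu$ on $M_k\otimes M_{k+1}$ are those of
\[
T_\nu=\sum_{b,b'}t_{b,b'}\,[b]_\lambda\otimes[b']_\mu
\qquad\text{or}\qquad
T'_\nu=\sum_{b,b'}t_{\sigma b,b'}\,[b]_\lambda\otimes[b']_\mu .
\]
By Lemma \ref{lem:symmetry}(1), the matrices $\overline{T_\nu}$ and $T'_\nu$ differ by a unit of $\A$. So all $T_\nu$ are Laurent. But $T_\nu$ is the matrix of $\Theta_\nu$ on $\La_\lambda\otimes\oL_\mu$. This contradicts Theorem \ref{thm:pole}.
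\end{proof}

\begin{corollary}\label{cor:exists}
If each factor is of the form $\La_\lambda$ or $\oL_\lambda^\vee$, then $\widehat M$ has a canonical basis. The same holds if each factor is of the form $\La_\lambda^\vee$ or $\oL_\lambda$.
\end{corollary}

\begin{proof}
All factors are of the same type, so condition (3) holds.
\end{proof}

\begin{remark}\label{rem:disconnected}
For a disconnected Cartan datum, the modules, their bases and $\Theta$ are tensor products over the connected components. The operator $\Theta$ acts as the identity when one of its two factors is one-dimensional. So Theorem \ref{thm:classification} holds in general, provided that condition (3) is imposed on each component and the factors on which that component acts trivially are ignored.
\end{remark}

\begin{remark}
Allowing rational functions as coefficients does not give a canonical basis either. Suppose we only require the $p_{\bb',\bb}$ to vanish at $v=\infty$. Then any solution can be changed by adding $(v+v^{-1})^{-1}\bb'^\diamondsuit$ to $\bb^\diamondsuit$, for any $\bb'\prec\bb$. So uniqueness is lost.
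\end{remark}

\subsection{Positivity}

We use the following theorem of Fang and He \cite[Theorem 6.3(1)]{FH25}: for a symmetric Cartan datum and any product of the form \eqref{standard}, all $p_{\bb',\bb}$ lie in $\N[v^{-1}]$.

\begin{corollary}\label{cor:positive}
Let $(I,\cdot)$ be symmetric, and let each factor be of the form $\La_\lambda$ or $\oL_\lambda$. If $\widehat M$ has a canonical basis, then $M_1\otimes\cdots\otimes M_n$ is isomorphic to a product \eqref{standard}, by an isomorphism which preserves pure tensors and canonical bases. In particular all $p_{\bb',\bb}$ lie in $\N[v^{-1}]$.
\end{corollary}

\begin{proof}
In infinite type, Theorem \ref{thm:classification} shows that the product is of the form \eqref{standard}. In finite type, each $\oL_\lambda$ is isomorphic to a highest weight module by an isomorphism which preserves canonical bases \cite[Proposition 21.1.2]{L93}. Now apply the theorem of Fang and He.
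\end{proof}

\subsection{Example}\label{ex:hybrid}

Positivity fails for the bases of Corollary \ref{cor:exists}. Take type $A_1$ and the module $\La_2\otimes\oL_2^\vee$. Let $z_0,z_1,z_2$ be the basis of the second factor, so that $Ez_0=(v+v^{-1})z_1$ and $Ez_1=z_2$. Put $\bb_k=F^{(k)}\eta_2\otimes z_k$. Then $\Psi(\bb_2)=\bb_2$, and
\begin{align*}
\Psi(\bb_1)&=\bb_1-(v^2-v^{-2})\,\bb_2,\\
\Psi(\bb_0)&=\bb_0-(v^2-v^{-2})\,\bb_1+(1-v^{-2})(v^2-v^{-2})\,\bb_2 .
\end{align*}
Solving for the invariant vector gives
\[
\bb_0^\diamondsuit=\bb_0+v^{-2}\,\bb_1+(v^{-4}-v^{-2})\,\bb_2 .
\]

\section{The topological basis and the bosonic extension}\label{sec:bosonic}

\subsection{The canonical topological basis}

Regard $\Theta=\sum t_{b,b'}\,b\otimes b'$ as an element of the algebra $\prod_{\nu,\nu'}\f_\nu\otimes\f_{\nu'}$, with componentwise multiplication. In finite type, the canonical topological basis consists of the unitriangular solutions of $\Theta\overline Z=Z$ whose off-diagonal coefficients lie in $v^{-1}\Z[v^{-1}]$; see \cite[\S2.1]{L26}. In infinite type, already its first element fails to exist.

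\begin{proposition}\label{prop:topological}
Suppose that $(I,\cdot)$ is not of finite type. Then the equation $\Theta\overline Z=Z$ has no solution with constant term $1\otimes1$ and Laurent coefficients in $\B\otimes\B$.
\end{proposition}

\begin{proof}
For such a solution, the geometric series shows that $\overline Z$ has an inverse with Laurent coefficients. Then $\Theta=Z\overline Z^{-1}$ has Laurent coefficients, which contradicts Corollary \ref{cor:g}.
\end{proof}

\subsection{The bosonic extension}

Put $q=v^{-1}$ and $q_i=q^{d_i}$. The bosonic extension $\hA$ is the $\Q(q^{1/2})$-algebra generated by $f_{i,k}$, for $i\in I$ and $k\in\Z$. The relations are the quantum Serre relations for each fixed $k$, together with
\begin{equation}\label{eq:boson}
f_{i,k}f_{j,l}=q^{(-1)^{l-k+1}\,i\cdot j}f_{j,l}f_{i,k}
+\delta_{i,j}\,\delta_{l,k+1}\,(1-q_i^2)\qquad(k<l).
\end{equation}
Its bar involution is the antiautomorphism which fixes each $f_{i,k}$ and inverts $q^{1/2}$.

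For $x\in\f$, let $x[k]$ be its image under $\theta_i\mapsto f_{i,k}$. We use the serial decomposition proved in \cite{KKOP}, which does not involve integral forms. It says that the ordered products $\cdots x_1[1]\,x_0[0]\,x_{-1}[-1]\cdots$ identify $\hA$ with the restricted tensor product of copies of $\f\otimes\Q(q^{1/2})$. Let $\mathbf M:\hA\to\Q(q^{1/2})$ be the constant term for this decomposition.

Kashiwara's form on $\f_\nu$ is $\kappa_\nu(\,,\,)$. So the upper global basis consists of the elements $b^\up=\kappa_\nu^{-1}b^*$ for $b\in\B_\nu$. Let $\mathcal L$ be the $\Q[q^{\pm1/2}]$-span of the ordered products
\[
\cdots b_1^\up[1]\;b_0^\up[0]\;b_{-1}^\up[-1]\cdots,
\]
where $b_k\in\B$ and almost all $b_k$ equal $1$. This is the integral form of \cite{KKOP}, with scalars extended to $\Q[q^{\pm1/2}]$. The normalized global basis of \cite{KKOP} is required to be a basis of it consisting of bar-invariant elements.

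\begin{lemma}\label{lem:wick}
Let $b,b'\in\B_\nu$, and put $e=n(\nu)-d(\nu)$. Then
\[
\overline{b^\up[k]}=v^{e}\,b^\up[k],\qquad
\mathbf M\bigl(b^\up[0]\,b'^\up[1]\bigr)=v^{-e}\,g_{b,b'} .
\]
\end{lemma}

\begin{proof}
We have $\overline{x[k]}=(\sigma\overline x)[k]$. Equation \eqref{eq:barform} and the formula for $\overline{\kappa_\nu}$ give
\[
\kappa_\nu\,(\sigma\overline x,b')=v^{e}\,\overline{\kappa_\nu\,(x,b')}
\qquad(x\in\f_\nu,\ b'\in\B_\nu).
\]
Taking $x=b^\up$ proves the first identity.

Now let $x=\theta_{i_1}\cdots\theta_{i_s}$ and $y=\theta_{j_1}\cdots\theta_{j_s}$ have degree $\nu$. In $x[0]\,y[1]$, move $f_{i_s,0},\dots,f_{i_1,0}$ to the right in turn, using \eqref{eq:boson}. A constant term arises when each $f_{i_a,0}$ is contracted with some $f_{j_{w(a)},1}$, where $j_{w(a)}=i_a$.

The contractions contribute $\kappa_\nu$. A pair $a<c$ contributes $q^{i_a\cdot i_c}$ exactly when $w(a)<w(c)$. By \eqref{eq:total}, the total power is $q^{e-e(w)}=v^{-e}v^{e(w)}$. Comparing with \eqref{eq:form}, we obtain
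\[
\mathbf M\bigl(x[0]\,y[1]\bigr)=v^{-e}\kappa_\nu^2\,(x,y).
\]
By linearity this holds for all $x,y\in\f_\nu$. Take $x=b^\up$ and $y=b'^\up$, and use \eqref{eq:g}.
\end{proof}

\begin{theorem}\label{thm:bosonic}
Suppose that $(I,\cdot)$ is not of finite type. Then $\mathcal L$ is not closed under multiplication, and it is not stable under the bar involution. In particular, it has no basis of bar-invariant elements.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:g}, there are $b,b'\in\B_\nu$ such that $g_{b,b'}$ is not Laurent. The constant term of any element of $\mathcal L$ lies in $\Q[q^{\pm1/2}]$. So Lemma \ref{lem:wick} shows that
\[
b^\up[0]\,b'^\up[1]\notin\mathcal L .
\]
Both factors lie in $\mathcal L$, so $\mathcal L$ is not closed under multiplication. By Lemma \ref{lem:wick} again, this product is a power of $v$ times the bar of $b'^\up[1]\,b^\up[0]$, which lies in $\mathcal L$. So $\mathcal L$ is not bar-stable.
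\end{proof}

\subsection{Example}\label{ex:bosonic}

Take type $A_1^{(1)}$, which is the case $m=2$ of \S\ref{ex:ranktwo}. For $b=\theta_i\theta_j$ we have
\[
b^\up[k]=\frac{f_{i,k}f_{j,k}-q^2f_{j,k}f_{i,k}}{1-q^4}.
\]
Relation \eqref{eq:boson} gives
\begin{align*}
\mathbf M(f_{i,0}f_{j,0}\,f_{i,1}f_{j,1})&=q^{-2}(1-q^2)^2,\\
\mathbf M(f_{i,0}f_{j,0}\,f_{j,1}f_{i,1})&=(1-q^2)^2,
\end{align*}
and the same formulas with $i$ and $j$ exchanged. Therefore
\[
\mathbf M\bigl(b^\up[0]\,b^\up[1]\bigr)=q^{-2}\,\frac{1-q^2}{1+q^2},
\]
which is not a Laurent polynomial.

\begin{thebibliography}{99}

\bibitem{BW}
H.~Bao and W.~Wang,
\emph{Canonical bases in tensor products revisited},
Amer. J. Math. \textbf{138} (2016), 1731--1738.

\bibitem{BG}
A.~Berenstein and J.~Greenstein,
\emph{Double canonical bases},
arXiv:1411.1391.

\bibitem{FH25}
J.~Fang and X.~He,
\emph{Canonical bases of tensor products and positivity properties},
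arXiv:2510.12154.

\bibitem{FH26a}
J.~Fang and X.~He,
\emph{Thickening realization and positivity properties of canonical bases},
arXiv:2609.06676.

\bibitem{FH26b}
J.~Fang and X.~He,
\emph{Multiplication from comultiplication in modified quantum groups},
arXiv:2611.41487.

\bibitem{HL}
D.~Hernandez and B.~Leclerc,
\emph{Quantum Grothendieck rings and derived Hall algebras},
J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem{Kac}
V.~G.~Kac,
\emph{Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem{K94}
M.~Kashiwara,
\emph{Crystal bases of modified quantized enveloping algebra},
Duke Math. J. \textbf{73} (1994), 383--413.

\bibitem{KKOP}
M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park,
\emph{Global bases for Bosonic extensions of quantum unipotent coordinate rings},
arXiv:2406.13160, version dated June 18, 2024.

\bibitem{KT}
S.~M.~Khoroshkin and V.~N.~Tolstoy,
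\emph{The universal $R$-matrix for quantum untwisted affine Lie algebras},
Funct. Anal. Appl. \textbf{26} (1992), 69--71.

\bibitem{L93}
G.~Lusztig,
\emph{Introduction to quantum groups},
Progress in Mathematics 110, Birkh\"auser, 1993.

\bibitem{L26}
G.~Lusztig,
\emph{On the canonical topological basis},
arXiv:2612.13179.

\end{thebibliography}

\end{document}
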